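\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\simi}{sim}
\DeclareMathOperator{\ed}{ed}

\title{A simple subcubic algorithm for\\ (Unweighted) Unrooted Tree Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance between two ordered, edge-labeled trees is the least number of edge contractions and label changes that make the trees equal. For unrooted trees of sizes $m$ and $n$, Pi\'oro (ESA'23) computed it in $\Ot(mn^{(5\omega+9)/(2\omega+6)})\le\Oh(mn^{1.9417})$ time, where $\omega$ is the matrix multiplication exponent. His proof extends Mao's algorithm for rooted trees.

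We give a short proof that uses no earlier tree edit distance algorithm. It also improves the running time to $\Oh(mn^{(1+\omega)/2+\eps})$ for every $\eps>0$, and in particular to $\Oh(mn^{1.687})$. This is the best exponent known even for rooted trees.

The problem is a longest path problem in a grid with shortcuts, where the weight of each shortcut is itself given by a distance in the same graph. We insert the shortcuts one at a time, and a single divide-and-conquer procedure keeps the distances needed for the next insertion up to date.
\end{abstract}

\section{Introduction}

Tree edit distance measures how much two ordered, labeled trees differ. In the unrooted variant the trees are drawn in the plane with labels on their edges, and we may rotate them freely before comparing them.

For rooted trees of size $n$, the first polynomial algorithm is due to Tai \cite{Tai}. Zhang and Shasha \cite{ZS} reached $\Oh(n^4)$ time, Klein \cite{Klein} reached $\Oh(n^3\log n)$, and Demaine, Mozes, Rossman and Weimann \cite{DMRW} reached $\Oh(n^3)$. Klein's algorithm also handles unrooted trees, for which Dudek and Gawrychowski \cite{DG} later obtained $\Oh(n^3)$ time. These algorithms allow operation costs that depend on the labels.

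For unit costs, Mao \cite{Mao} gave the first truly subcubic algorithm for rooted trees. Pi\'oro \cite{Pioro} extended it to unrooted trees of sizes $m$ and $n$, with running time
\begin{equation}\label{eq:old}
  \Ot(mn^{(5\omega+9)/(2\omega+6)})\le\Oh(mn^{1.9417}),
\end{equation}
where $\omega\le 2.373$. This was slower than the rooted algorithm, and he asked whether the gap can be closed. The gap has since grown. Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye \cite{Nogler} solved the rooted problem in $\Ot(n^{(3+\omega)/2})$ time, and Jin, Park, Saha and Xu \cite{Jin} achieved the same exponent deterministically.

\subsection{Our contribution}

We give a simpler proof of Pi\'oro's theorem, in the following stronger form.

\begin{theorem}\label{th:main}
For every fixed $\eps>0$, the unweighted edit distance between two unrooted trees of sizes $m$ and $n$ can be computed deterministically in $\Oh(mn^{(1+\omega)/2+\eps})$ time.
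\end{theorem}

This implies \eqref{eq:old}, because $(1+\omega)/2<(5\omega+9)/(2\omega+6)$ for $2\le\omega<3$.

The only result we use without proof is the fast $(\min,+)$ product of monotone matrices (Theorem~\ref{th:monotone}). It originates in the work of Chi, Duan, Xie and Zhang \cite{Chi}, on which \cite{Pioro} relies as well. Its later refinements \cite{Durr,Jin} serve only to lower our exponent and to remove randomness. With the theorem of \cite{Chi} alone, our algorithm takes $\Oh(mn^{(9+\omega)/6+\eps})$ expected time, which already implies \eqref{eq:old}.

\subsection{Technical overview}

\paragraph{Sketch of the earlier algorithms.}
Mao and Pi\'oro grow a fragment of the first tree and maintain its similarity to every segment of the second. One type of transition joins two fragments, using a recursive matrix product designed for this purpose. A second type adds a path with subtrees hanging from it. It requires a case analysis of the matched path edges, a separate cubic algorithm, and persistent two-dimensional range structures. Nogler et al.\ compute border-to-border distances in an \emph{alignment graph} when the similarities of subtrees are already known. To obtain these similarities along a path of the tree, they follow two paths in alignment graphs at once.

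\paragraph{Sketch of our algorithm.}
We use one alignment graph for the whole problem. It is a grid indexed by the two Euler tours, with \emph{jumps} that represent matching one edge to another. The weight of a jump is determined by one distance, which involves only the jumps nested inside it. So it suffices to insert the jumps in a suitable order and answer one distance query before each insertion.

A piece of size $s$ in each tree defines a region of the grid with only $\Oh(s)$ boundary points, and jumps can enter or leave the region only at these points. While we insert the jumps of a region, the rest of the graph stays unchanged and can be replaced by a table of distances between the boundary points. We recurse into subregions, and between recursive calls we update the tables by repeated squaring. Paths of the trees need no special treatment, and unrooted trees need just a second pass of the same recursion.

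Several ingredients are known. Rerooting only one tree is Klein's idea \cite{Klein}, the doubled Euler tour is used in \cite{Pioro}, and passing to similarity to obtain monotone matrices is due to Mao \cite{Mao}. Alignment graphs express the recurrence of \cite{ZS}; see \cite{Touzet}. Nogler et al.\ \cite{Nogler} combined them with divide and conquer and monotone products, and theirs is the closest earlier technique. Pieces that occupy two intervals of the Euler tour are common in this area \cite{Das,Hu}, and we construct them from the critical nodes of Gazit, Miller and Teng \cite{GMT}. The boundary tables resemble the dense distance graphs of Fakcharoenphol and Rao \cite{FR}. Compressing the unchanged part of a graph during a recursion over updates is familiar from offline dynamic algorithms \cite{Eppstein}. What we add is the observation that such a recursion can compute the weights of the alignment graph as it goes, and thereby solve the entire problem.

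\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:graph} defines the alignment graph. Section~\ref{sec:subcubic} gives the algorithm and proves Theorem~\ref{th:main}. Section~\ref{sec:remarks} comments on weighted costs.

\section{Preliminaries}\label{sec:prelim}

All trees are ordered and have labels on edges. In a rooted tree the children of each vertex are ordered from left to right. In an unrooted tree the edges around each vertex are ordered cyclically, and a \emph{rooting} selects a root and its first edge. The input consists of unrooted trees $T$ and $Q$ with $m$ and $n$ edges. We assume $m\ge n\ge1$, since otherwise swapping the trees only improves the bound.

\begin{definition}[Unweighted tree edit distance]
The edit distance between two rooted trees is the least number of operations that make them identical. An operation changes the label of an edge in either tree, or contracts an edge in either tree while preserving the order of the other edges. For unrooted trees, $\ed(T,Q)$ is the minimum of this distance over all rootings of $T$ and $Q$.
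\end{definition}

\paragraph{Tree definitions.}
The \emph{Euler word} of a rooted tree lists the edges as a left-to-right depth-first search traverses them, so each edge occurs twice. Its letters are the edges themselves, not their labels. The word determines the tree, and contracting an edge erases its two occurrences. An edge $e'$ is \emph{below} $e$ if it occurs between the two occurrences of $e$. The rootings of an unrooted tree correspond to the cyclic shifts of any one of its Euler words.

Root $T$ and $Q$ arbitrarily, let $X$ and $Y$ be their Euler words, and put $Z=YY$. For a word $A$ we write $A(i,j]=A_{i+1}\cdots A_j$, and $A|_E$ denotes $A$ with all letters outside the set $E$ erased. The words $Z(i,i+2n]$ are the cyclic shifts of $Y$, so no edge occurs more than twice in a factor of $Z$ of length at most $2n$.

\begin{definition}[Similarity]
Let $A$ and $B$ be words in which every edge occurs at most twice. A \emph{matching} is a bijection $\phi\colon E\to F$ from a set of edges occurring twice in $A$ to a set of edges occurring twice in $B$, such that $\phi(A|_E)=B|_F$. Its weight is $\sum_{e\in E}\eta(e,\phi(e))$, where $\eta(e,f)$ is $2$ for equal labels and $1$ for different labels. The \emph{similarity} $\simi(A,B)$ is the largest weight of a matching.
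\end{definition}

\begin{lemma}\label{lem:rooting}
$\ed(T,Q)=m+n-\max_{0\le i<2n}\simi(X,Z(i,i+2n])$.
\end{lemma}

\begin{proof}
For fixed rootings, any sequence of operations that makes the trees identical defines a matching $\phi\colon E\to F$ of the surviving edges. The cheapest way to realize a given matching $\phi$ is to contract the other $m+n-2|E|$ edges and change one label in each pair whose labels differ. This costs $m+n$ minus the weight of $\phi$.

It remains to see that $X$ need not be shifted. Suppose $\phi(X'|_E)=Y'|_F$ for cyclic shifts $X'$ of $X$ and $Y'$ of $Y$. Then $\phi(X|_E)$ is a cyclic shift of $Y'|_F$, so it equals $Y''|_F$ for some cyclic shift $Y''$ of $Y$.
\end{proof}

\paragraph{Matrix definitions.}
The $(\max,+)$ product is given by $(A\star B)[u,v]=\max_x(A[u,x]+B[x,v])$. The $(\min,+)$ product is defined in the same way with a minimum.

\begin{theorem}[\cite{Chi,Durr,Jin}]\label{th:monotone}
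Fix $\mu\ge0$. Let $A$ and $B$ be $N\times N$ matrices of positive integers bounded by $\Oh(N^\mu)$, and let every row of $B$ be non-decreasing. Then their $(\min,+)$ product can be computed in $N^{(2+\mu+\omega)/2+o(1)}$ time.
\end{theorem}

For expected time, this is \cite[Theorem 1.1]{Chi} when $\mu=1$ and \cite[Theorem 1]{Durr} in general. The deterministic version is the square case of \cite[Theorem 1.1]{Jin}.

\section{Alignment graph for unrooted tree edit distance}\label{sec:graph}

An \emph{arc} of an edge in a word is an interval $[p,q]$ whose ends $p<q$ are consecutive occurrences of that edge. Each edge of $T$ has one arc in $X$. Each edge of $Q$ has three arcs in $Z$: an \emph{inner} arc within each copy of $Y$, and an \emph{outer} arc that starts in the first copy and ends in the second.

For a weighted acyclic graph $H$, the \emph{distance} $d_H(u,v)$ is the \emph{largest} weight of a path from $u$ to $v$, or $-\infty$ if there is no path.

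\begin{definition}[Alignment graph]
The vertices of the directed acyclic graph $G$ are the integer points $(p,i)$ with $0\le p\le 2m$ and $0\le i\le 4n$. There are two kinds of links.
\begin{itemize}
\item A \emph{step} increases one coordinate by $1$ and has weight $0$.
\item For every arc $[p,q]$ of an edge $e$ in $X$ and every arc $[i,j]$ of an edge $f$ in $Z$, there is a \emph{jump} from $(p-1,i-1)$ to $(q,j)$ of weight
\begin{equation}\label{eq:jump}
  \eta(e,f)+d_G\bigl((p,i),(q-1,j-1)\bigr).
\end{equation}
We call it a jump of the pair $(e,f)$. It is inner or outer according to the arc $[i,j]$.
\end{itemize}
\end{definition}

A path from $(p,i)$ to $(q-1,j-1)$ can use only jumps whose arcs lie strictly inside $[p,q]$ and $[i,j]$. We say that the jump in \eqref{eq:jump} \emph{depends} on those jumps. The weights are thus well defined by induction on $q-p$. By the same induction, no link weighs more than its increase in the second coordinate, since \eqref{eq:jump} is at most $2+(j-1-i)$. Hence all finite distances lie in $\{0,\dots,4n\}$.

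\begin{lemma}\label{lem:graph}
If $p\le q$ and $0\le j-i\le2n$, then $d_G((p,i),(q,j))=\simi(X(p,q],Z(i,j])$.
\end{lemma}

\begin{proof}
We use induction on $q-p$. Consider a path from $(p,i)$ to $(q,j)$. By induction, each of its jumps has the weight of a matching that consists of the pair of the jump and a best matching between the interiors of its two arcs. The arcs of successive jumps are disjoint and follow one another in both words. No edge occurs more than twice in $X(p,q]$ or $Z(i,j]$, so these matchings use disjoint sets of edges. Their union is a matching with the weight of the path.

Conversely, let $\phi\colon E\to F$ be a matching. The word $X(p,q]|_E=X|_E$ is an Euler word, so it has the form $e_1A_1e_1\cdots e_kA_ke_k$ with Euler words $A_t$. Its image under $\phi$ is $Z(i,j]|_F$. The occurrences of $e_t$ and $\phi(e_t)$ therefore define $k$ jumps that follow one another in both coordinates, and steps join them into a path from $(p,i)$ to $(q,j)$. On the edges of $A_t$, the map $\phi$ is a matching between the interiors of the arcs of the $t$-th jump. By induction, the path weighs at least as much as $\phi$.
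\end{proof}

The next lemma tells us in which order the weights can be computed.

\begin{lemma}\label{lem:order}
Suppose that a jump $\alpha$ of $(e,f)$ depends on a jump $\alpha'$ of $(e',f')$. Then $e'$ is below $e$. If $\alpha$ is inner, then $\alpha'$ is inner and $f'$ is below $f$. If both jumps are outer, then $f$ is below $f'$.
\end{lemma}

\begin{proof}
The first two claims restate the nesting of the arcs. For the last one, let $f$ and $f'$ occur in $Y$ at positions $a<b$ and $a'<b'$. The outer arc $[b',a'+2n]$ lies strictly inside $[b,a+2n]$, so $a'<a<b<b'$.
\end{proof}

\section{Subcubic algorithm for unrooted tree edit distance}\label{sec:subcubic}

The algorithm rests on two lemmas. The first is a standard decomposition of a tree, which we prove in Section~\ref{sec:clusters}.

\begin{lemma}\label{lem:clusters}
Given a rooted tree with $k$ edges, in $\Oh(k)$ time we can compute partitions $\cP_s$ of its edges into \emph{clusters}, for $s=1,2,4,\dots$, with the following properties.
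\begin{enumerate}[(a)]
\item $\cP_s$ has $\Oh(1+k/s)$ clusters, and only one if $s>k$. Each has at most $s$ edges, and their occurrences form at most two intervals of the Euler word.
\item Each cluster of $\cP_{2s}$ is a union of $\Oh(1)$ clusters of $\cP_s$, called its \emph{parts}. The parts are listed \emph{bottom-up}: if $e'$ is below $e$ and they lie in different parts, then the part of $e'$ comes first.
\end{enumerate}
\end{lemma}

Apply the lemma to both trees. A \emph{block of level $s$} is a set of pairs $R=I\times J$, where $I$ and $J$ are clusters of the partitions $\cP_s$ of $T$ and $Q$. For $s>1$, its \emph{children} are the $\Oh(1)$ products of a part of $I$ and a part of $J$. A block of level $1$ is a single pair. The highest level we use is the least power of two greater than $m$. It has one block, the \emph{root}.

For every integer $p$ and $1\le i\le4n$, call the unit square $[p-1,p]\times[i-1,i]$ a \emph{cell}. It belongs to the pair $(X_p,Z_i)$ if $1\le p\le2m$, and to no pair otherwise. The cells and the jumps of a block are those of its pairs. Observe that
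\begin{equation}\label{eq:ends}
\text{both ends of a jump of $(e,f)$ are corners of cells of $(e,f)$.}
\end{equation}

\begin{definition}[Boundary]
For a block $R$ of level $s>1$, the \emph{boundary} $\partial R$ consists of the points that are corners both of a cell of $R$ and of a cell not of $R$. At level $1$, it consists of all corners of the eight cells of $R$.
\end{definition}

By Lemma~\ref{lem:clusters}(a), the cells of $R$ form at most $2\cdot4$ rectangles with sides at most $2s$. If $s>n$, then $J$ contains every edge of $Q$, so the cells form at most two rectangles of full height, and $\partial R$ lies on their vertical sides. In all cases $\partial R$ has $\Oh(\min(s,n))$ points and lies on $\Oh(1)$ horizontal and vertical lines. The boundary of the root is $\{0,2m\}\times\{0,\dots,4n\}$.

The algorithm builds a subgraph $H$ of $G$, starting with all the steps and inserting the jumps one at a time. It does not store $H$. Instead, every block $R$ has a \emph{table} $D_R$ indexed by $\partial R\times\partial R$. We call the table \emph{current} if $D_R[u,v]=d_H(u,v)$ for all $u,v\in\partial R$. Insertions make tables outdated. The second lemma, proved in Section~\ref{sec:refresh}, repairs the tables of a block and its children.

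\begin{lemma}\label{lem:refresh}
Let $R$ be a block of level $s>1$. Suppose that
\begin{enumerate}[(a)]
\item $D_R$ was current at some moment after which only jumps of $R$ have been inserted, and
\item for each child $R'$, the table $D_{R'}$ was current at some moment after which no jump of $R'$ has been inserted,
\end{enumerate}
and that none of these tables has changed since its respective moment. Then a procedure $\textsc{Refresh}(R)$, given only these tables, makes all of them current in $\Oh(\min(s,n)^2\,n^{(\omega-1)/2+\eps})$ time, for any fixed $\eps>0$.
\end{lemma}

\subsection{Implementation of the recursion}\label{sec:recursion}

At the start, set $D_R[u,v]=0$ if $u\le v$ in both coordinates, and $D_R[u,v]=-\infty$ otherwise. Since $H$ has no jumps yet, all tables are current. Then call Algorithm~\ref{alg:visit} on the root twice, first for the inner jumps and then for the outer jumps.

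The children $I'\times J'$ of a block are visited in lexicographic order. The parts $I'$ are always ordered bottom-up. The parts $J'$ are ordered bottom-up in the inner pass, and in reverse in the outer pass.

\begin{algorithm}[ht]
\caption{Inserting the jumps of $R$ of a given kind (inner or outer)}\label{alg:visit}
\begin{algorithmic}[1]
\Procedure{Visit}{$R,\mathit{kind}$}
  \If{$R$ has level $1$, say $R=\{(e,f)\}$,}
    \For{each jump of $(e,f)$ of this kind, with arcs $[p,q]$ and $[i,j]$,}
      \State $w\gets\eta(e,f)+D_R[(p,i),(q-1,j-1)]$\label{line:weight}
      \ForAll{$u,v\in\partial R$}\Comment{insert the jump into $H$}
        \State $D_R[u,v]\gets\max\{D_R[u,v],\ D_R[u,(p-1,i-1)]+w+D_R[(q,j),v]\}$\label{line:insert}
      \EndFor
    \EndFor
  \Else
    \For{each child $R'$ of $R$, in order,}
      \State \Call{Refresh}{$R$}
      \State \Call{Visit}{$R',\mathit{kind}$}
    \EndFor
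    \State \Call{Refresh}{$R$}
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

First we check that every jump is inserted after all jumps on which it depends. Let a jump of $(e,f)$ depend on a jump of $(e',f')$. If their kinds differ, the latter is inner by Lemma~\ref{lem:order}, so it is inserted in the earlier pass. Otherwise, take the lowest block that contains both pairs. They lie in different children, say $(e,f)\in I\times J$ and $(e',f')\in I'\times J'$. By Lemmas~\ref{lem:order} and~\ref{lem:clusters}(b), in this pass $I'$ is no later than $I$ and $J'$ is no later than $J$. So $I'\times J'$ is visited first.

Next we show, by induction along the execution, that every update of a table leaves it current, and that $D_R$ is current at the start and at the end of each visit to $R$.

At level $1$, the four points named in lines \ref{line:weight} and~\ref{line:insert} are corners of cells of $R$, so they lie in $\partial R$. The table is current and $H$ contains every jump on which the new jump depends. Thus $w$ is the correct weight \eqref{eq:jump}. A path uses the new jump at most once, so line~\ref{line:insert} makes the table current again.

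At higher levels, every call to \textsc{Refresh} satisfies the assumptions of Lemma~\ref{lem:refresh}. For (a), $D_R$ was current when the present visit began and after each later update, and this visit inserts only jumps of $R$. For (b), jumps of $R'$ are inserted only during visits to $R'$. The table $D_{R'}$ was current at the end of the last such visit (or initially, if there was none) and after each later update. Hence \textsc{Refresh} makes $D_{R'}$ current before the visit to $R'$, and makes $D_R$ current at the end. This completes the induction.

After both passes, $H=G$ and the table of the root is current. It contains $d_G((0,i),(2m,i+2n))$ for every $0\le i<2n$. By Lemmas~\ref{lem:rooting} and~\ref{lem:graph}, subtracting the largest of these values from $m+n$ gives $\ed(T,Q)$.

\subsection{Refreshing the tables}\label{sec:refresh}

We now prove Lemma~\ref{lem:refresh}. Put $R_0=R$, and let $R_1,\dots,R_k$ be its children. The set $U=\partial R_0\cup\dots\cup\partial R_k$ has $N=\Oh(\min(s,n))$ points. For $u,v\in U$, let $A[u,v]$ be the largest entry for $(u,v)$ in the $k+1$ tables, or $-\infty$ if there is none. Then $A$ has zero diagonal, and $A\le d_H$ because $H$ only grows. We claim that the $N$-th $(\max,+)$ power of $A$ equals $d_H$ on $U\times U$. It is at most $d_H$, since paths can be concatenated.

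For the other direction, give color $a$ to the cells and jumps of $R_a$, for $1\le a\le k$, and color $0$ to all remaining cells and jumps. Give each step the color of any one cell of which it is a side. Say that a point \emph{touches} a color if it is a corner of a cell of that color. By \eqref{eq:ends} and the definition of the boundary, for every $a\in\{0,\dots,k\}$:
\begin{itemize}
\item the ends of links of color $a$ touch $a$, and so do all points of $\partial R_a$;
\item a point that touches $a$ and some other color lies in $\partial R_a$.
\end{itemize}

Take a path in $H$ between two points of $U$, and cut it into maximal subpaths of one color. Let $x$ be an end of a subpath of color $a$, so that $x$ touches $a$. If $x$ is shared with a neighboring subpath, it also touches another color, so $x\in\partial R_a$. Otherwise $x$ is an end of the whole path, so $x\in\partial R_b$ for some $b$. Then either $b=a$ or $x$ touches two colors, and again $x\in\partial R_a$.

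By assumptions (a) and (b), every link of $H$ of color $a$ was already present when $D_{R_a}$ was current. So each subpath weighs at most the entry of $A$ for its two ends. Since $H$ is acyclic, there are fewer than $N$ subpaths. This proves the claim.

\paragraph{Computing the power.}
The set $U$ lies on $\Oh(1)$ horizontal and vertical lines, so we can split it into $\Oh(1)$ \emph{chains}, in which each point is reachable from the previous one by steps. Repeat the following $\lceil\log_2N\rceil$ times:
\begin{enumerate}
\item In every row of $A$, replace the entries along each chain by their prefix maxima.
\item Replace $A$ by $A\star A$.
\end{enumerate}
Both operations preserve $A\le d_H$, the first because $H$ contains all steps. Neither decreases an entry. By the claim, we end with $A=d_H$ on $U\times U$, and we copy these values into the $k+1$ tables.

To compute $A\star A$, we split the columns of the second factor by chains and pad each group to a square matrix by repeating its last column. This gives $\Oh(1)$ products whose second factor has non-decreasing rows. Represent $-\infty$ by $-4n-1$, and read every negative result as $-\infty$. Replacing each entry $x$ by $4n+1-x$ and reversing the columns of the second factor gives a $(\min,+)$ product as in Theorem~\ref{th:monotone}, with entries in $\{1,\dots,W\}$ for $W=8n+2$.

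If $N\le\sqrt W$, we multiply naively in $\Oh(N^2\sqrt W)$ time. Otherwise let $\mu$ be the least multiple of $\eps$ with $N^\mu\ge W$. As $\mu<2+\eps$, only a constant number of values of $\mu$ can occur. We have $N^\mu\le WN^\eps$, so Theorem~\ref{th:monotone} gives time $N^2\sqrt W\cdot N^{(\omega-2+\eps)/2+o(1)}$. Since $N,W=\Oh(n)$, in both cases one product takes
\begin{equation}\label{eq:product}
  \Oh(N^2\,n^{(\omega-1)/2+\eps})
\end{equation}
time. There are $\Oh(\log N)$ products, and running the argument with $\eps/2$ absorbs this factor. This proves Lemma~\ref{lem:refresh}.

\subsection{Computing the clusters}\label{sec:clusters}

We now prove Lemma~\ref{lem:clusters}. A nonempty Euler word factors uniquely as $eAeB$, where $A$ and $B$ are Euler words. Form a binary tree with root $e$ and with subtrees built recursively from $A$ and $B$. Its nodes are the edges of the original tree, each of its subtrees occupies one interval of the word, and all edges below $e$ are descendants of $e$.

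Let $|e|$ be the number of nodes in the subtree of $e$, and let $h(e)$ be a child with the largest subtree. For a leaf, put $h(e)=\bot$ with $|\bot|=0$. Call $e$ \emph{$s$-critical} if the interval $(|h(e)|,|e|]$ contains a multiple of $s$. The clusters of $\cP_s$ are the $s$-critical nodes, as singletons, and the components that remain after removing them.

A subtree with $t<s$ nodes has no $s$-critical node, and one with $t\ge s$ nodes has at most $2\lfloor t/s\rfloor-1$ of them. This follows by induction. If both child subtrees have at least $s$ nodes, add their bounds and $1$ for the root. Otherwise only the larger child subtree can contribute, and the root is critical only if $\lfloor t/s\rfloor$ exceeds the corresponding value for that subtree. Hence there are $\Oh(1+k/s)$ clusters, and only one if $s>k$.

Consider a component with top node $e$. Follow $h$ from $e$ until the first $g$ that is critical or equals $\bot$. The interval $(|g|,|e|]$ contains no multiple of $s$, so $|e|-|g|<s$. In particular, the subtrees that hang from this path above $g$ have no critical nodes. The component is therefore the subtree of $e$ minus the subtree of $g$. It has fewer than $s$ nodes and occupies at most two intervals, which proves (a).

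Every $2s$-critical node is $s$-critical, so $\cP_s$ refines $\cP_{2s}$. For a component of $\cP_{2s}$ we have $|e|-|g|<2s$. It thus has at most two $s$-critical nodes on its path, one for each multiple of $s$ in $(|g|,|e|]$, and at most one in the hanging subtrees. Removing them leaves $\Oh(1)$ components. List the parts by decreasing depth of their top nodes. If $e'$ is below $e$ and lies in another part, then the top of that part is a proper descendant of $e$, because parts are connected. So the order is bottom-up, which proves (b).

Finally, $\cP_1$ consists of singletons, and we obtain $\cP_{2s}$ from $\cP_s$ by merging adjacent clusters other than the $2s$-critical nodes. Working on the tree of clusters, this takes $\Oh(|\cP_s|)$ time. The sum over $s\le k$ is $\Oh(k)$.

\subsection{Total running time}\label{sec:time}

Every block is visited twice, and each visit makes $\Oh(1)$ calls to \textsc{Refresh} or, at level $1$, takes constant time. Including the initialization of its table, a block of level $s$ thus costs $\Oh(\min(s,n)^2\,n^{(\omega-1)/2+\eps})$ time. There are $\Oh(mn/s^2)$ blocks of level $s\le n$, and $\Oh(m/s)$ blocks of level $s>n$. Summing over the powers of two, we get
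\[
  \sum_{\text{blocks}}\min(s,n)^2
  =\sum_{s\le n}\Oh(mn)+\sum_{s>n}\Oh(mn^2/s)
  =\Oh(mn\log(2n)).
\]
The total time is $\Oh(mn^{(1+\omega)/2+\eps}\log(2n))$. Since $\eps>0$ is arbitrary, Theorem~\ref{th:main} follows.

\paragraph{Using only the original monotone product.}
Suppose we allow ourselves only the case $\mu=1$ of Theorem~\ref{th:monotone}, as proved in \cite{Chi}. Each product can be computed naively or after padding to dimension $\Theta(n)$. Up to an $n^{o(1)}$ factor, this replaces \eqref{eq:product} by $\min(N^3,n^{(3+\omega)/2})\le N^2n^{(3+\omega)/6}$. The same sum then gives $\Oh(mn^{(9+\omega)/6+\eps})$ expected time. This still implies \eqref{eq:old}, because
\[
  \frac{9+\omega}{6}=2-\frac{3-\omega}{6}<2-\frac{3-\omega}{2\omega+6}=\frac{5\omega+9}{2\omega+6}.
\]

\section{Final remarks}\label{sec:remarks}

Theorem~\ref{th:main} gives unrooted trees the exponent that \cite{Nogler} obtains for rooted trees, which answers the question in \cite{Pioro}. Our algorithm also covers the rooted problem, since $d_G((0,0),(2m,2n))=\simi(X,Y)$ is available after the inner pass.

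Once the problem is stated in terms of matchings, unit costs matter only for the bound $4n$ on the distances, which lets us apply Theorem~\ref{th:monotone}. For arbitrary weights $\eta$, the same algorithm finds a heaviest matching with any algorithm for the general $(\max,+)$ product. If that product takes $\Oh(N^c)$ time with $c>2$, then the count in Section~\ref{sec:time} gives $\Oh(mn^{c-1}\log(2n))$ time. This extends to unrooted trees the reduction from weighted tree edit distance to APSP given in \cite{Nogler}.

It would be interesting to know whether the unweighted problem can be solved faster than the monotone $(\min,+)$ product.

\end{document}
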